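\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hL}{\widehat{L}}
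\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\reg}{\Lambda^{\mathrm{reg}}}

\title{The Real Freed--Hopkins--Teleman theorem for arbitrary compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $G$ be any compact Lie group with a Real structure. We compute the equivariant $KR$-theory of $G$ for every non-degenerate graded twist. For twists coming from regular extensions of the loop group, we identify it in all eight degrees with the group of Real admissible representations. This extends a theorem of Fok for simple, simply-connected groups. The proof filters the $C^*$-algebra of the conjugation action by lowest weights, and shows that only the regular weights contribute to its $K$-theory. We also construct the Real Pontryagin product for all compact groups.
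\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a compact Lie group acting on itself by conjugation. Freed, Hopkins and Teleman proved that its equivariant $K$-theory with a regular twist is the Grothendieck group of admissible projective representations of its loop groups (cf. \cite{FHT1}, \cite{FHT2}, \cite{FHT3}). At positive level these are the positive energy representations. Their theorem (FHT) allows $G$ to be disconnected and the twist to be graded and indefinite, and the isomorphism is given by a family of Dirac operators.

The counterpart in Atiyah's $KR$-theory \cite{At} has been known in a much smaller range. Fok \cite[Corollary 5.7, Theorem 5.12]{F} proved it when $G$ is simple and simply-connected, the Real structure is an anti-involution, and the twist is ungraded. He starts from the complex theorem and lifts each self-conjugate generator to $KR$-theory by pushing forward a Real or Quaternionic representation of $G$ from the identity. Such lifts need not exist for other groups, even for $U(1)$ (Example \ref{circle}). Finite groups were treated by Noohi and Young \cite{NY}. A Real form of the finite-dimensional Dirac family is suggested in a footnote to \cite[\S1.2]{FHT2}.

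In this paper we remove these restrictions on the group, the Real structure and the twist. The group $G$ may be disconnected, with any fundamental group. The Real structure is an extension $\hG$ of $G$, not necessarily split, and both automorphic involutions and anti-involutions are included. The twist may be graded and indefinite. For every non-degenerate twist we express the twisted $KR$-theory of $G$ through twisted Clifford modules of explicit finite groups, so that it is a finite sum of shifted copies of $KO^*(\mathrm{pt})$ and $K^*(\mathrm{pt})$ (Theorem \ref{local} and Corollary \ref{structure}). Our main result, Theorem \ref{main}, is a canonical isomorphism
\[\Phi: RR^{\tau-q}(\hL, W)\longrightarrow KR^{\tau-q}_{\hG_f}(G_1f)\qquad (q\geq 0)\]
for each component $G_1f$ of $G$ and each regular Real extension $\tau$ of the corresponding loop group $\hL$. The left side is built from Real admissible representations coupled to spinors, and the spinors are removed in Corollary \ref{bosonic}. At positive level $\Phi$ is given by a Real Dirac family (Proposition \ref{dirac}). For primitive twists we construct a Real Pontryagin product, which modulo torsion is the restriction of the complex one (Theorem \ref{product}). We do not determine the torsion components of products in general. When the real summands are generated in degrees divisible by 4, as in Fok's case, the whole product is determined.

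We do not deduce the additive results from the complex theorem. Instead we filter the $C^*$-algebra of the conjugation action by the lowest weights of representations of centralizers. The subquotient belonging to a singular weight is a cone, equivariantly for every symmetry of the situation, linear or not. The use of such a filtration is modelled on the proofs of the Connes--Kasparov isomorphism by Higson \cite{Hi} and Afgoustidis \cite{Af}. Meinrenken \cite{M1} computed the complex groups for simply-connected $G$ from the faces of the alcove, by a different argument. The form of our answer is that of \cite[Theorem 4]{FHT3}, and the formalism of graded anti-linear twists is taken from \cite{FM} and \cite{Go}.

The paper is organized as follows. Section \ref{notation} fixes conventions. Section \ref{alcove} describes the extended loop group, its alcove and the weights of a twist. The topological computation occupies Section \ref{topology}. Section \ref{realFHT} contains the comparison with representations, the product and examples. The Appendix records the facts about $K$-theory that we use.

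\section{Notations, definitions and conventions}\label{notation}
A \emph{Real structure} on a compact Lie group $G$ is a compact Lie group $\hG$ containing $G$ as an open normal subgroup, together with two homomorphisms $\phi,\epsilon:\hG/G\to\{\pm1\}$. The group $\hG$ acts on $G$ by
\[s\cdot g=s\,g^{\epsilon(s)}s^{-1}.\]
It acts on complex objects \emph{$\phi$-linearly}, that is, linearly if $\phi(s)=1$ and anti-linearly otherwise. Let $\Gamma$ be the group of order 2. If $\hG=G\rtimes\Gamma$ and $\epsilon=\phi\neq1$, we obtain the Real space $G^-$ of \cite{F}. Taking $\epsilon=1$ instead gives an automorphic involution, and $\hG=G$ gives complex $K$-theory. We write $G_1$ for the identity component and $\fc$ for the center of $\g$, and we fix a $\hG$-invariant inner product on $\g$.

Graded means $\Z_2$-graded, and tensor products are graded. The real Clifford algebra $\Cl(V)$ has odd self-adjoint generators with $v^2=|v|^2$, and $\Cl_q=\Cl(\R^q)$. Let $H$ be a group with a homomorphism $\phi$ to $\{\pm1\}$. A \emph{graded Real extension} $\tau$ of $H$ is an extension $H^\tau$ by $U(1)$ with $hzh^{-1}=z^{\phi(h)}$, together with a parity homomorphism $h\mapsto|h|\in\Z_2$. In a \emph{$\tau$-representation}, $H^\tau$ acts on a graded Hilbert space by $\phi$-linear isometries of the given parity, and $U(1)$ acts by scalars. The action on homogeneous operators is $h\cdot b=(-1)^{|h||b|}hbh^{-1}$.

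A \emph{twist} on a $\hG$-space $X$ is a locally trivial bundle $\A$ of graded algebras of compact operators, with a continuous $\phi$-linear action of $\hG$ preserving the grading. Bundles with fiber $\K\otimes\Cl_1$ are reduced to these by a shift of degree. We put
\[KR^q_{\hG}(X,\A)=K_{-q}\big(C_0(X,\A)\rtimes\hG\big),\]
where the crossed product is taken as a graded \emph{real} $C^*$-algebra. For $\hG=G\rtimes\Gamma$ this agrees with the definition in \cite{F}, by the Green--Julg theorem. If $\A=\K(\E)$ for a bundle $\E$ of $\tau$-representations, we write $KR^{\tau+q}$. Restriction to $\ker\phi$ is the forgetful map $c$, and the transfer is the realification $r$.

Tensoring $\A$ with the compact operators on the real Hilbert space $L^2(\hG)\otimes\ell^2$, where $\ell^2$ is infinite-dimensional in each parity, does not change these groups. We assume that this has been done, and call $\A$ \emph{stable}. The crossed product is then Morita equivalent to the algebra $C_0(X,\A)^{\hG}$ of invariant sections.

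\section{The alcove and the weights of a twist}\label{alcove}
Fix $f\in G$, put $X=G_1f$, and let $\hG_f\subseteq\hG$ be the stabilizer of this component. The twisted $KR$-theory of $G$ is the sum of the groups $KR^*_{\hG_f}(X,\A)$ over the $\hG$-orbits of components, so it suffices to study one of them.

\subsection{The extended loop group}
Let
\[\hL=\{\gamma\in C^\infty(\R,\hG)\mid \gamma(t+1)=f\gamma(t)f^{-\epsilon(\gamma)}\},\qquad(\gamma\gamma_1)(t)=\gamma(t)\gamma_1(\epsilon(\gamma)t).\]
Thus elements with $\epsilon=-1$ reflect the circle. Let $L_1$ be the identity component of $\hL$ and $\fl$ its Lie algebra. The group $\hL$ acts on the space of connections $\Co=\{A\in C^\infty(\R,\g)\mid A(t+1)=\Ad_fA(t)\}$ by
\[(\gamma A)(t)=\epsilon(\gamma)\Ad_{\gamma(t)}A(\epsilon(\gamma)t)-\gamma'(t)\gamma(t)^{-1}.\]
This action is affine and isometric for the $L^2$ inner product. We write $W$ for the vector space $\fl$ with the linear part of this action.

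Solve $p'=pA$, $p(0)=1$, and put $\hol(A)=p(1)f$. Then $\hol(\gamma A)=\gamma(0)\cdot\hol(A)$. Evaluation at $0$ maps $\hL$ onto $\hG_f$, and its kernel acts simply transitively on the fibers of $\hol:\Co\to X$. In particular it identifies the stabilizers of $A$ and $\hol(A)$.

Let $\ft$ be a maximal abelian subalgebra of $\g^f$, and put $T=\exp\ft$ and $\fz=\ft\cap\fc$. We regard $\ft\subset\Co$ and $T\subset L_1$ as constant maps. There is a closed alcove $\Delta=\fz\times\prod_j\Delta_j\subseteq\ft$, with one simplex $\Delta_j$ for each orbit of $\Ad_f$ on the simple ideals of $\g$, which has the two properties below. We index its facets by $I=\coprod_jI_j$, and write $I(x)$ for the set of facets containing $x$.
\begin{enumerate}
\item[(A1)] Every $L_1$-orbit in $\Co$ meets $\Delta$ exactly once.
\item[(A2)] The stabilizer $Z_x\subset L_1$ of $x\in\Delta$ is compact and connected, with maximal torus $T$. It depends only on $I(x)$ and increases with it. It has simple roots $\alpha_i$, $i\in I(x)$, where $\alpha_i$ is an inward conormal of the $i$-th facet.
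\end{enumerate}
These facts are standard when $G_1$ is simply-connected (cf. \cite[\S2]{M2}, \cite[\S7]{FHT3}). The general case follows because $L_1$ is covered by the product of the twisted loop groups of the universal cover of $[G_1,G_1]$ and of the vector group $\fc$.

\begin{lemma}\label{N}
Let $N\subset\hL$ be the stabilizer of the set $\Delta$. Then $\hL=L_1N$ and $L_1\cap N=T$. The discrete group $\Omega=N/T$ acts properly and cocompactly on $\Delta$.
\end{lemma}
\begin{proof}
Let $\gamma\in\hL$ and let $x$ lie in the interior $\Delta^\circ$. After multiplying $\gamma$ by an element of $L_1$ we may assume $\gamma x\in\Delta$. Then $\gamma x\in\Delta^\circ$ by (A2). At a point $y\in\Delta^\circ$, the normal space of the orbit is $\ker(d/dt+\operatorname{ad}y)=\ft$. Hence $\gamma\ft=\ft$. Now $\Delta^\circ$ is a component of the set of points of $\ft$ whose stabilizer has dimension $\dim T$, so $\gamma\Delta=\Delta$. An element of $L_1\cap N$ fixes $x$ by (A1), and so lies in $T$.

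An element of $N$ has the form $\exp(-tv)s$ with $v\in\ft$ and $s\in\hG$, and acts by $x\mapsto\epsilon(s)\Ad_sx+v$. This gives properness. The loops $\exp(-tv)$ with $v\in\fz$ and $\exp v=1$ form a lattice $\Pi\subseteq\Omega$ which acts cocompactly on $\fz$.
\end{proof}

\subsection{Weights and levels}
Let $\A$ be a stable twist on $X$. We pull it back to $\Delta$ by $\hol$, and write $\A_x=\K(\Hi_x)$. The unitaries of $\Hi_x$ implementing $Z_x$ are even and form a central extension $Z_x^\A$. Its maximal torus lies over $T$. The characters of this torus which are the identity on $U(1)$ form a torsor under the weight lattice $\Lambda$ of $T$. As $x$ varies they form a covering space of $\Delta$, which is trivial since $\Delta$ is convex. Let $\Lambda^\A$ be its set of sheets.

For $\mu\in\Lambda^\A$, the projection $P_\mu$ onto the weight space is an even multiplier of $C_0(\Delta,\A)$. Put $\A_\mu=P_\mu\A P_\mu$. A $T$-invariant section $b\in C_0(\Delta,\A)$ is the norm convergent sum of the sections $b_\mu=P_\mu b$. The group $\Omega$ acts on $\Lambda^\A$ and permutes the bundles $\A_\mu$, and for $\lambda\in\Lambda$ we have $n(\mu+\lambda)=n\mu+\phi(n)\Ad_n\lambda$.

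For $x$ on the $i$-th facet, the homomorphism $SU(2)\to Z_x$ belonging to $\alpha_i$ lifts uniquely to $Z_x^\A$. Pairing $\mu$ with the lifted coroot gives an integer $\mu_i$, which is independent of $x$ by continuity. It satisfies $(\mu+\lambda)_i=\mu_i+\langle\lambda,\alpha_i^\vee\rangle$. The coroots of the simplex $\Delta_j$ satisfy a unique relation $\sum_{i\in I_j}a_i\alpha_i^\vee=0$ with coprime positive integers $a_i$. Therefore the \emph{level}
\[k_j=\sum_{i\in I_j}a_i\mu_i\]
is independent of $\mu$. An element $n\in N$ permutes the facets, and its linear part $\epsilon(n)\Ad_n$ preserves inward normals. By uniqueness of the lifts,
\begin{equation}\label{signs}
(n\mu)_{n(i)}=\epsilon(n)\phi(n)\mu_i,\qquad k_{n(j)}=\epsilon(n)\phi(n)k_j.
\end{equation}

\begin{definition}
The twist $\A$ is \emph{non-degenerate} if every $k_j$ is nonzero and every stabilizer $\Omega_\mu$, $\mu\in\Lambda^\A$, is finite. In that case, for $i\in I_j$ we put
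\[\beta_i=\operatorname{sgn}(k_j)\alpha_i,\qquad m_i(\mu)=\operatorname{sgn}(k_j)\mu_i.\]
A weight $\mu$ is \emph{regular} if $m_i(\mu)>0$ for all $i\in I$. Let $\reg$ be the set of regular weights.
\end{definition}

Non-degeneracy is the topological regularity condition of \cite[\S2]{FHT3}, and it does not involve the Real structure. We assume it from now on. By (\ref{signs}), $m_{n(i)}(n\mu)=m_i(\mu)$ and $\phi(n)\Ad_n\beta_i=\beta_{n(i)}$. So $\Omega$ preserves $\reg$.

There are only finitely many orbits in $\reg$. Indeed $\sum_{I_j}a_im_i(\mu)=|k_j|$ leaves finitely many possibilities for the tuple $(m_i(\mu))$. The weights with a given tuple form a torsor under a lattice of rank $\dim\fz$. The lattice $\Pi$ has the same rank and acts freely on this torsor by translations.

\section{A structure theorem for the twisted $KR$-theory of $G$}\label{topology}
\subsection{Reduction to the alcove}
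Consider the $\Omega$-algebra
\[B=\{b\in C_0(\Delta,\A)\mid b(x)\in\A_x^{Z_x}\text{ for all }x\}.\]
For a closed $C_0(\Delta)$-submodule $D$ of $C_0(\Delta,\A)$, we call $D(x)=\{b(x)\mid b\in D\}$ its fiber at $x$. By a partition of unity argument, $D$ is determined by its fibers. We have $B(x)=\A_x^{Z_x}$. To see this, extend a given element to a section over $X$, average over $Z_x$, and cut off to a neighborhood of $x$ in $\Delta$ on which $Z_y\subseteq Z_x$.

\begin{lemma}\label{reduction}
$KR^q_{\hG_f}(X,\A)\cong K_{-q}(B\rtimes\Omega)$.
\end{lemma}
\begin{proof}
By (A1) and Lemma \ref{N}, restriction identifies $C(X,\A)^{\hG_f}$ with the algebra of $\Omega$-invariant continuous sections over $\Delta$ that take values in $\A_x^{Z_x}$. Choose $\chi\in C_c(\Delta,\R)$ with $\sum_{\omega}(\omega\chi)^2=1$. Then $e=\sum_\omega\chi\,(\omega\chi)\,\omega$ is a multiplier projection of $B\rtimes\Omega$, and its corner is this algebra of invariant sections.

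It remains to see that $e$ is full, which can be checked over each point of $\Delta/\Omega$. There it says that the averaging projection of the finite group $\Omega_x$ is full in $B(x)\rtimes\Omega_x$. Now $\Omega_x$ is the quotient of the stabilizer of $\hol(x)$ by $Z_x$. By stability, $B(x)$ is therefore equivariantly isomorphic to $B(x)\otimes\operatorname{End}\R[\Omega_x]$, and fullness follows.
\end{proof}

\subsection{The filtration by lowest weights}
For $i\in I_j$ put $p_i=|k_j|/\sum_{i'\in I_j}a_{i'}>0$. Then $\sum_{I_j}a_i(m_i(\mu)-p_i)=0$. So there is a unique $\bar\mu$ in the real span of the roots with
\[\langle\bar\mu,\beta_i^\vee\rangle=m_i(\mu)-p_i\quad\text{for all }i\in I.\]
Define $E(\mu)=|\bar\mu|^2$. This function is $\Omega$-invariant, because $\overline{n\mu}=\phi(n)\Ad_n\bar\mu$. The vectors $\bar\mu$ lie in a translate of a lattice, so the values of $E$ can be listed as $E_1<E_2<\cdots$.

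The roots $\beta_i$, $i\in I(x)$, form a base for $Z_x$. Consider the irreducible representations of $Z_x^\A$ in which $U(1)$ acts by scalars. They are classified by their lowest weights for this base, which are the $\mu$ with $m_i(\mu)\leq0$ for all $i\in I(x)$. Equivalently, $x$ lies in the open subset
\[\Delta_\mu=\Delta\setminus\bigcup_{m_i(\mu)>0}(i\text{-th facet})\]
of $\Delta$. Let $\pi_{x,\mu}$ be the representation with lowest weight $\mu$.

\begin{lemma}\label{norm}
Every weight $\nu\neq\mu$ of $\pi_{x,\mu}$ satisfies $E(\nu)<E(\mu)$.
\end{lemma}
\begin{proof}
Choose $p$ in the span of the roots with $\langle p,\beta_i^\vee\rangle=p_i$ for $i\in I(x)$. Then $\langle\bar\nu+p,\beta_i^\vee\rangle=m_i(\nu)$ for these $i$. Hence $\nu\mapsto\bar\nu+p$ carries the action of the Weyl group of $Z_x$ on weights to its linear orthogonal action. Since $\nu$ lies in the convex hull of the orbit of $\mu$, we get $|\bar\nu+p|\leq|\bar\mu+p|$. Also $\nu-\mu$ is a nonzero sum of roots $\beta_i$ with $i\in I(x)$, so $(\nu-\mu,p)>0$. Therefore
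\[E(\nu)-E(\mu)=|\bar\nu+p|^2-|\bar\mu+p|^2-2(\nu-\mu,p)<0.\qedhere\]
\end{proof}

\begin{lemma}\label{cone}
If $\mu$ is not regular, then $K_*(C_0(\Delta_\mu,\A_\mu)\rtimes\Omega_\mu)=0$.
\end{lemma}
\begin{proof}
Let $I^+=\{i\mid m_i(\mu)>0\}$ and $I^-=I\setminus I^+$. The set $I^-$ is nonempty by hypothesis. The set $I^+$ meets every $I_j$, because $\sum_{I_j}a_im_i(\mu)=|k_j|>0$.

Let $t_i$ be the barycentric coordinate vanishing on the $i$-th facet. On $\Delta_\mu$, divide the coordinates of each $\Delta_j$ by $\sum_{i\in I^+\cap I_j}t_i$. This identifies $\Delta_\mu$ with $Y_0\times[0,\infty)^{I^-}$, where $Y_0$ is the product of $\fz$ and open simplices. The group $\Omega_\mu$ acts on the second factor by permuting coordinates. The map $u\mapsto(\min_iu_i,\ u\bmod\R(1,\dots,1))$ is an equivariant homeomorphism from that factor to $[0,\infty)\times(\R^{I^-}/\R)$.

Thus $\Delta_\mu\cong Y\times[0,\infty)$, with trivial action on $[0,\infty)$. Since $\Delta_\mu$ is convex, Lemma \ref{convex} lets us replace $\A_\mu$ by a constant bundle. The crossed product then has the form $D\otimes C_0[0,\infty)$, which is contractible.
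\end{proof}

If $\mu$ is regular then $\Delta_\mu=\Delta^\circ$, where $Z_x=T$. So
\[J=\bigoplus_{\mu\in\reg}C_0(\Delta^\circ,\A_\mu)\]
is an $\Omega$-invariant ideal of $B$.

\begin{theorem}\label{local}
For every non-degenerate twist $\A$, the inclusion $J\subseteq B$ induces an isomorphism $K_{-q}(J\rtimes\Omega)\cong KR^q_{\hG_f}(X,\A)$.
\end{theorem}
\begin{proof}
Let $B_0=0$ and $B_d=\{b\in B\mid b_\nu=0\text{ whenever }E(\nu)>E_d\}$. These are graded $\Omega$-invariant ideals.

\emph{Step 1: the fibers of $B_d$.} We have
\[\Hi_x=\bigoplus_{\mu:\ x\in\Delta_\mu}M_\mu\otimes\pi_{x,\mu},\qquad B(x)=\bigoplus_{\mu:\ x\in\Delta_\mu}\K(M_\mu)\otimes1,\]
and every $M_\mu$ is nonzero by stability. We claim that $B_d(x)$ is the sum of the terms with $E(\mu)\leq E_d$. It is contained in that sum, since $\mu$ is a weight of $\pi_{x,\mu}$.

Conversely, take a positive element of the sum and extend it to a positive $b\in B$. By Lemma \ref{norm}, the continuous section $\sum_{E(\nu)>E_d}b_\nu$ vanishes at $x$. Given $\delta>0$, its norm is less than $\delta$ near $x$. If $\chi$ is a bump function supported there with $\chi(x)=1$, then $\chi\,(b-\delta)_+\in B_d$. As $B_d(x)$ is closed, letting $\delta\to0$ proves the claim. It follows that $\bigcup_dB_d$ is dense in $B$.

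\emph{Step 2: the subquotients.} The homomorphism $b\mapsto(b_\mu)_{E(\mu)=E_d}$ on $B_d$ has kernel $B_{d-1}$. Let $E(\mu)=E_d$. By Lemma \ref{norm}, $\mu$ is not a weight of any $\pi_{x,\mu'}$ with $\mu'\neq\mu$ and $E(\mu')\leq E_d$. So by Step 1, $b_\mu(x)=0$ when $x\notin\Delta_\mu$. When $x\in\Delta_\mu$, the element $b_\mu(x)$ ranges over the nonzero corner $\K(M_\mu)$ of $\A_{\mu,x}$ cut out by the lowest weight vectors, independently for different $\mu$. Hence $D=B_d/B_{d-1}$ embeds in
\[C_d=\bigoplus_{E(\mu)=E_d}C_0(\Delta_\mu,\A_\mu),\]
and each fiber of $D$ is a full corner in the fiber of $C_d$. The relations $DC_dD\subseteq D$ and $\overline{C_dDC_d}=C_d$ can be tested on fibers. So $D$ is a full hereditary subalgebra, and $K_*(D\rtimes\Omega)\to K_*(C_d\rtimes\Omega)$ is an isomorphism.

\emph{Step 3: comparison with $J$.} Put $J_d=J\cap B_d$. The composite $J_d/J_{d-1}\to B_d/B_{d-1}\to C_d$ is the inclusion of the summands with $\mu$ regular. The crossed product of the remaining summands by $\Omega$ is Morita equivalent to a sum of the algebras in Lemma \ref{cone}, one for each orbit. So the composite is an isomorphism on $K_*(-\rtimes\Omega)$. By Step 2, so is the map $J_d/J_{d-1}\to B_d/B_{d-1}$. The five lemma and induction give the same for $J_d\to B_d$. Now pass to the limit and apply Lemma \ref{reduction}.
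\end{proof}

\subsection{The module structure}
For $\mu\in\reg$, Lemma \ref{convex} attaches to $\A_\mu$ a graded Real extension $\tau(\mu)$ of the finite group $\Omega_\mu$. Let $\Omega_\mu$ act on $\ft$ by the linear part of its action on $\Delta$. The groups $M^\tau_q$ of Clifford modules are defined in the Appendix.

\begin{corollary}\label{structure}
For every non-degenerate twist and every $q\geq0$,
\[KR^{-q}_{\hG_f}(X,\A)\cong\bigoplus_{[\mu]\in\reg/\Omega}M_q^{\tau(\mu)}(\Omega_\mu,\ft).\]
In particular $KR^*_{\hG_f}(X,\A)$ is, as a $KO^*(\mathrm{pt})$-module, a finite sum of shifted copies of $KO^*(\mathrm{pt})$ and $K^*(\mathrm{pt})$.
\end{corollary}
\begin{proof}
The algebra $J\rtimes\Omega$ is Morita equivalent to $\bigoplus_{[\mu]}C_0(\Delta^\circ,\A_\mu)\rtimes\Omega_\mu$. The finite group $\Omega_\mu$ has a fixed point $x_\mu\in\Delta^\circ$. Radial rescaling about $x_\mu$ identifies $\Delta^\circ$ equivariantly with $\ft$. Apply Theorem \ref{local}, Lemma \ref{convex} and Proposition \ref{ABS}.
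\end{proof}

We call the two kinds of summand \emph{real} and \emph{complex}.

\section{The Real Freed--Hopkins--Teleman Theorem}\label{realFHT}
\subsection{Admissible representations}
Let $\tau$ be a smooth graded Real extension of $\hL$. The action groupoids of $\hL$ on $\Co$ and of $\hG_f$ on $X$ are locally equivalent. So $\tau$ defines a twist on $X$, whose pullback to $\Co$ is $\K(\E)$ for a locally universal bundle $\E$ of $\tau$-representations (cf. \cite{FHT1}, \cite[\S2]{Go}). For this twist, $\Lambda^\A$ is the set of weights of $T^\tau$ that are the identity on $U(1)$, and $\tau(\mu)$ is the extension $N_\mu^\tau/\ker\mu$.

Let $V$ be the orthogonal complement of $\fz$ in the space of $\fc$-valued elements of $\fl$.

\begin{definition}
The extension $\tau$ is \emph{regular} if its twist is non-degenerate and the following holds. Over $V$, the Lie algebra extension has a continuous $N$-equivariant linear splitting with cocycle $\sqrt{-1}\int_0^1\langle\kappa\xi',\eta\rangle\,dt$, where $\kappa$ is an invertible symmetric operator on $\fc$ commuting with $\Ad_f$.
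\end{definition}

This is the Real form of regularity in \cite[\S2]{FHT3}, with the standard Heisenberg cocycle on the center. The second condition is empty when $\g$ is semisimple.

Let $\fn\subset\fl_\C$ be the subalgebra generated by two families of vectors. The first consists of the root vectors of the $\beta_i$, taken in the rank one subgroups of the facets. The second consists of the eigenvectors of $-\sqrt{-1}\,\kappa\,d/dt$ in $V_\C$ with positive eigenvalue. These generators lift to the extension, through the lifts of $SU(2)$ and the given splitting. The subspace $\fn$ is isotropic, and $\bar\fn\oplus\ft_\C\oplus\fn$ is dense in $\fl_\C$ (cf. \cite[Chapters 7, 8]{Kac}).

\emph{The $\phi$-linear extension of $\Ad_n$, for $n\in N$, preserves $\fn$ and its lift.} For the first family this follows from $\phi(n)\Ad_n\beta_i=\beta_{n(i)}$. For the second, $\Ad_n$ is orthogonal and multiplies the real cocycle by $\phi(n)$. Hence its $\phi$-linear extension commutes with $-\sqrt{-1}\,\kappa\,d/dt$.

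\begin{definition}
A \emph{$q$-graded module} is a $\tau$-representation $\Hi$ of $\hL$ with a graded $*$-representation $\psi$ of $\Cl(W\oplus\R^q)$ such that $\gamma\cdot\psi(w)=\psi(\gamma w)$. Here $\hL$ acts trivially on $\R^q$. A \emph{vacuum vector} is a smooth vector killed by the lift of $\fn$ and by $\psi(\fn)$, and $\Hi^\fn$ is the closed span of these vectors.

The module is \emph{admissible} if, under $L_1^\tau$ and $\Cl(W)$, it is a Hilbert sum with finite multiplicities of completed irreducible modules generated by vacuum vectors. Let $RR^{\tau-q}(\hL,W)$ be the Grothendieck group of admissible $q$-graded modules, modulo those that extend to $(q+1)$-graded ones.
\end{definition}

When $\kappa$ and all the $k_j$ are positive, these modules have positive energy. We use the highest weight classification for the \emph{connected} group $L_1$, where no Real structure is involved, in the following form.

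\begin{proposition}[{\cite[Chapters 9, 12]{PS}, \cite[Chapters 11, 12]{Kac}, \cite[\S10]{FHT3}}]\label{classical}
The functor $\Hi\mapsto\Hi^\fn$ is an equivalence from admissible modules of $L_1^\tau$ and $\Cl(W)$ to graded modules of $T^\tau$ and $\Cl(\ft)$ whose weights are regular and have finite multiplicities. Unitary isomorphisms of vacuum spaces extend uniquely to unitary isomorphisms of modules.
\end{proposition}

The regular weights arise as $\lambda+\rho$. Here $\lambda$ is the dominant highest weight of a representation of $L_1$, and $\rho$ is the weight of the spinor vacuum, which takes the value 1 on every $\beta_i^\vee$.

\begin{lemma}\label{descent}
The functor $\Hi\mapsto\Hi^\fn$ is an equivalence from admissible $q$-graded modules to $\tau$-representations of $N$ with a covariant action of $\Cl(\ft\oplus\R^q)$, whose weights are regular and have finite multiplicities.
\end{lemma}
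\begin{proof}
Since $N$ preserves $\fn$, it acts on $\Hi^\fn$. Conversely, let $U$ be a representation of $N$ as in the statement. Let $\Hi$ be the module of $L_1^\tau$ and $\Cl(W)$ with vacuum space $U$.

For $n\in N^\tau$, define a new module ${}^n\Hi$ on the same real Hilbert space. Let $\ell\in L_1^\tau$ act by $n\ell n^{-1}$ and $w\in W$ by $(-1)^{|n|}\psi(nw)$. Multiply the complex structure by $\phi(n)$ and shift the grading by $|n|$. Because $n$ preserves $\fn$, this module is admissible and has the same vacuum vectors. The operator $n$ on $U$ is a unitary isomorphism $\Hi^\fn\to({}^n\Hi)^\fn$. By Proposition \ref{classical} it extends uniquely to $\Hi$.

Uniqueness shows that these extensions are multiplicative in $n$ and agree with the given action for $n\in T^\tau$. By Lemma \ref{N} they combine with $L_1^\tau$ to a representation of $\hL^\tau$, which is continuous because $L_1$ is open. The generators of $\Cl_q$ extend in the same way, as isomorphisms onto the module with opposite grading and opposite $\psi$. So do morphisms. All the required relations hold on $U$, and hence on $\Hi$.
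\end{proof}

\subsection{The main theorem}
Choose an $\Omega$-equivariant map $\mu\mapsto x_\mu$ from $\reg$ to $\Delta^\circ$. Such maps exist because the stabilizers are finite, and they form a convex set. For an admissible $q$-graded module $\Hi$, consider the operators
\begin{equation}\label{family}
\psi(x-x_\mu)+\psi(u)\quad\text{on the weight space }\Hi^\fn_\mu,\qquad(x,\mu,u)\in\Delta^\circ\times\reg\times\R^q.
\end{equation}
They are odd, self-adjoint, $N$-equivariant, and invertible unless $x=x_\mu$ and $u=0$. So they define a class in $K_q(J\rtimes\Omega)$, which does not depend on the choice of the $x_\mu$. Let $\Phi(\Hi)\in KR^{\tau-q}_{\hG_f}(X)$ be its image. Geometrically, $\Phi(\Hi)$ is obtained by pushing the vacuum spaces forward from the regular conjugacy classes through the points $\hol(x_\mu)$.

\begin{theorem}\label{main}
Let $G$ be any compact Lie group with a Real structure, let $f\in G$, and let $\tau$ be a regular graded Real extension of $\hL$. Then
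\[\Phi:RR^{\tau-q}(\hL,W)\longrightarrow KR^{\tau-q}_{\hG_f}(G_1f)\]
is an isomorphism for every $q\geq0$. It is $KO^*(\mathrm{pt})$-linear and commutes with the forgetful map.
\end{theorem}
\begin{proof}
A representation of $N$ as in Lemma \ref{descent} is induced from its weight spaces, one for each orbit in $\reg$. The weight space of $\mu$ is an arbitrary finite-dimensional $\tau(\mu)$-representation of $\Omega_\mu$ with a covariant action of $\Cl(\ft\oplus\R^q)$. There are finitely many orbits, and the equivalence is compatible with forgetting a Clifford generator. Hence
\[RR^{\tau-q}(\hL,W)\cong\bigoplus_{[\mu]\in\reg/\Omega}M_q^{\tau(\mu)}(\Omega_\mu,\ft).\]
On each summand, (\ref{family}) is the map of Proposition \ref{ABS}. So $\Phi$ is the isomorphism of Corollary \ref{structure}. The construction commutes with tensoring by real Clifford modules and with restriction to $\ker\phi$.
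\end{proof}

The spinors can be removed as in \cite[\S1]{FHT3}. Let $l=\dim\ft$. An isometry $\ft\cong\R^l$ makes $\Cl(\ft)\otimes\C$ an invertible bimodule over the complexifications of $\Cl(\ft)$ and $\Cl_l$. Its completed tensor product with $\bigwedge\bar\fn$ is the Fock module $S$, an irreducible graded $\Cl(W)$-$\Cl_l$-bimodule.

Every $\gamma\in\hL$ is implemented on $S$ by a homogeneous $\phi$-linear isometry compatible with $\Cl_l$, and this isometry is unique up to a scalar. For $L_1$ this is the spin representation of \cite[Chapter 12]{PS}. For $N$ it holds because $N$ preserves $\fn$ and $\ft$. The implementers form a graded Real extension $\sigma$. Let $\tau-\sigma$ be the extension whose graded tensor product with $\sigma$ is $\tau$. Define $RR^{\tau-\sigma-q}(\hL)$ as before, using the same $\fn$ but omitting $\Cl(W)$.

\begin{corollary}\label{bosonic}
For $q\geq0$ we have $RR^{\tau-\sigma-(l+q)}(\hL)\cong KR^{\tau-q}_{\hG_f}(G_1f)$.
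\end{corollary}
\begin{proof}
As a $\Cl(W)$-module, an admissible module is a multiple of the Fock module. Therefore $\Hi'\mapsto S\otimes_{\Cl_l}\Hi'$ is an equivalence from admissible $(\tau-\sigma)$-representations with an action of $\Cl_{l+q}$ to admissible $q$-graded modules.
\end{proof}

Thus there is one summand for each irreducible admissible representation of $\hL$, taken up to parity. Its kind and degree are determined by the commutant of that representation, which is one of the ten real division superalgebras.

\subsection{The Real Dirac family}
Suppose that $\epsilon=\phi$ and that $\tau$ is positive definite in the sense of \cite{FHT2}, compatibly with the Real structure. This means that, for a suitable invariant inner product, there is an $\hL$-equivariant family of linear splittings $\xi\mapsto\xi_A$ of $\fl^\tau$, indexed by $A\in\Co$, with $\xi_{A+w}=\xi_A-\sqrt{-1}\langle w,\xi\rangle$. Let $x_\mu\in\ft$ be the point whose splitting of $\ft$ is annihilated by $\mu$. It lies in $\Delta^\circ$ when $\mu$ is regular.

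For an admissible module $\Hi$, Freed, Hopkins and Teleman construct an $L_1$-equivariant family of odd self-adjoint Fredholm operators $D_A$ (\cite[\S\S3, 4]{FHT2}, \cite[Chapter V]{FHT3}). The vectors generated algebraically from the vacuum form a common core. In our normalization the family has the following properties.
\begin{enumerate}
\item[(D1)] $D_{A+w}=D_A+\psi(w)$.
\item[(D2)] $D_A\psi(\xi)+\psi(\xi)D_A=2\sqrt{-1}\,\xi_A$, and $D_A$ anticommutes with $\psi(\R^q)$.
\item[(D3)] For $x\in\Delta$, the kernel of $D_x$ is $\Hi^\fn_\mu$ if $x=x_\mu$ with $\mu\in\reg$, and is zero otherwise.
\end{enumerate}

\begin{proposition}\label{dirac}
The family $D_A$ is $\hL$-equivariant, and its class in $KR$-theory is $\Phi(\Hi)$.
\end{proposition}
\begin{proof}
For $n\in N^\tau$, the family $D'_A=n\cdot D_{n^{-1}A}$ is again $L_1$-equivariant and satisfies (D1)--(D3). In (D2), the sign $\epsilon(n)$ in the action on $W$ cancels the sign $\phi(n)$ in the action on $\sqrt{-1}$. So $D'_A-D_A$ is independent of $A$, commutes with $\fl^\tau$, and anticommutes with $\psi(W)$. Taking $A=x_\mu$ shows that it kills $\Hi^\fn_\mu$ for every $\mu$. Hence it vanishes on the core, and equivariance follows from Lemma \ref{N}.

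By (D3), the family is invertible away from the orbits of the $x_\mu$. So its class is the extension by zero of its restriction to $\Delta^\circ$. There $D_x$ equals $\psi(x-x_\mu)$ on $\Hi_\mu^\fn$ by (D1) and (D3), and it is invertible on the orthogonal complement of $\Hi^\fn$. This is the family (\ref{family}).
\end{proof}

In particular, for $\hG=G$ and positive level, $\Phi$ is the isomorphism of \cite{FHT2}.

\subsection{The Pontryagin product}
Now let $G=\ker\phi$ and $\epsilon=\phi\neq1$, and write $G^-$ for the resulting $\hG$-space. For a twist $\B$ put
\[KR_q(G^-,\B)=KR^{-q}_{\hG}(G^-,\B\otimes\Cl(TG)).\]
By Poincar\'e duality this is the twisted $KR$-homology of \cite{F} for the opposite bundle. Multiplication is not a Real map on $G^-\times G^-$. Fok therefore changes the involution on $G\times G$, and specifies the cross product on generators. We define the product on all classes as a convolution.

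Let $H$ be the set of pairs $(s,t)\in\hG\times\hG$ with $\phi(s)=\phi(t)$. Define $(s,t)(s',t')$ to be $(ss',tt')$ if $\phi(s)=1$ and $(st',ts')$ otherwise. The group $H$ acts transitively on $M=G$ by $(s,t)\cdot g=sg^{\phi(s)}t^{-1}$, and the stabilizer of $1$ is $\hG$. Hence $M^2=H\times_{\hG}G^-$. The twist $\B$ corresponds to an $H$-twist $\B_{12}$ on $M^2$, and
\[KR_q(G^-,\B)=KR_H^{-q}(M^2,\B_{12}\otimes\Cl(T_2)),\]
where $T_i$ is the tangent bundle of the $i$-th factor.

Call $\B$ \emph{primitive} if it is given an $H$-equivariant Morita equivalence $\B_{12}\otimes\B_{23}\simeq\B_{13}$ on $M^3$ whose two composites on $M^4$ are isomorphic. For such a twist define
\[y*z=\int_2p_{12}^*y\cdot p_{23}^*z.\]
Here $\int_2$ is the Kasparov product, in the second factor, with the real Dirac class in $KK^H(C(M,\Cl(TM)),\R)$ of \cite[\S4]{Kas2}. It removes $\Cl(T_2)$ and leaves the twist $\B_{13}\otimes\Cl(T_3)$.

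\begin{theorem}\label{product}
Let $G$ be any compact Lie group and $\B$ a primitive twist on $G^-$.
\begin{enumerate}
\item The product $*$ makes $KR_*(G^-,\B)$ an associative $KO_*(\mathrm{pt})$-algebra. The forgetful map $c$ is multiplicative for the complex Pontryagin product, and $y*r(z)=r(c(y)*z)$, $r(z)*y=r(z*c(y))$.
\item If $\B$ is non-degenerate on every component, then $\ker c$ is the torsion subgroup. So $KR_*(G^-,\B)$ modulo torsion is a subring of the complex Pontryagin ring.
\item If moreover all real summands are generated in degrees divisible by $4$, then $c$ is injective on $KR_0$, and the whole product is determined by the complex one.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The integrals are external Kasparov products with a fixed even class. They therefore commute with each other, with pullback in the other variables, and with multiplication by classes pulled back from those variables. So both bracketings of $y*z*w$ equal $\int_2\int_3p_{12}^*y\cdot p_{23}^*z\cdot p_{34}^*w$.

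Forgetting the Real structure means restricting to $G\times G\subset H$. On the slice $(1,g_1,g_1g_2)$ of $M^3$, the maps $p_{12}$, $p_{23}$ and $p_{13}$ become the two projections and the multiplication of $G$. So $c$ carries $*$ to the Pontryagin product. The formulas for $r$ are the projection formula for the transfer.

(2) The $G$-bundle $TG$ is pulled back from a point, so tensoring with $\Cl(TG)$ preserves non-degeneracy. The complex group is torsion-free by Corollary \ref{structure} with $\hG=G$, so $c$ kills torsion. Conversely, $rc=2$.

(3) Under this hypothesis there is no torsion in degrees divisible by 4. So the product of two real generators is determined by its image under $c$. The generator $\eta\in KO_1(\mathrm{pt})$ kills the complex summands. By the Bott exact sequence they lie in the image of $r$, and products with them are given by (1).
\end{proof}

Suppose the level is positive and the complex fusion product is defined. It then agrees with the Pontryagin product by \cite[Theorem 1]{FHT1}. As in \cite{F}, let the Real Verlinde algebra be the image of the degree zero Real representations in the complex fusion ring. Proposition \ref{dirac} and Theorem \ref{product} show that $\Phi$ identifies this ring with $KR_0(G^-,\B)$ modulo torsion, and with $KR_0(G^-,\B)$ itself in case (3).

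\begin{example}
Let $G$ be simple and simply-connected and $\hG=G\rtimes\Gamma$. Let $\B$ be ungraded, of level $k+\mathsf h^\vee$, and trivial at the identity. Then $\Omega=\Gamma$, and $\reg$ corresponds to the set of level $k$ weights.

By \cite[Proposition 4.2]{F}, the level determines a twist up to one pulled back from the point with its $\Gamma$-action. Such twists only shift the degree \cite{Go}. So Corollary \ref{bosonic} gives a complex summand for each conjugate pair of level $k$ representations, and a real summand for each self-conjugate one. Up to an overall shift, the latter has degree 0 or 4 according as the representation is Real or Quaternionic. The shift is zero, because the pushforward $\iota_*1$ from the identity has degree 0 and lifts the class of the vacuum representation. This is \cite[Corollary 5.7]{F}.

The groups $H^1_G(G^n)$ and $H^2_G(G^n)$ vanish. So the Serre spectral sequence over $B\Gamma$ shows that an ungraded Real twist on $G^2$ is determined by its underlying class and its restriction to the identity. It also shows that Real equivariant line bundles on $G^3$ are trivial. Hence $\B$ is primitive, and Theorem \ref{product}(3) recovers \cite[Theorem 5.12]{F}.
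\end{example}

\begin{example}\label{circle}
Let $G=U(1)=\R/\Z$, $\hG=G\times\Gamma$ and $\epsilon=\phi$. On the bundle $\R\times L^2(U(1))$, let $G$ act by translation of functions. Let $\Gamma$ act by complex conjugation over $x\mapsto-x$, and let $1\in\Z$ act by multiplication by $z^{2p}$, where $p\geq1$. The compact operators descend to a twist $\B$ on $G^-$.

Here $\reg=\Z$, and $\Omega$ acts by $\mu\mapsto\pm\mu+2pv$, $v\in\Z$. The weights $0$ and $p$ are fixed by reflections which lift to even anti-linear involutions. The other orbits are free. Thus
\[KR_*(G^-,\B)\cong KO_*(\mathrm{pt})^{2}\oplus K_*(\mathrm{pt})^{p-1}.\]
The complex pushforward from the identity is the surjection $\Z[z^{\pm1}]\to\Z[z]/(z^{2p}-1)$, and the second real generator lifts $z^p$. A Real representation of $G$ is a symmetric Laurent polynomial, whose reduction has even coefficient at $z^p$. So the Real pushforward is not onto, in contrast with \cite[Theorem 5.15]{F}.
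\end{example}

\begin{example}
For an automorphic involution, (\ref{signs}) says that anti-linear elements negate the levels. So a simple group admits no non-degenerate twist, as observed in \cite[Remark 4.4]{F}. Now let $G_0$ be simple and simply-connected, and let $\A_0$ be a twist on $G_0$ with $d$ regular weights. Give $G_0\times G_0$ the involution exchanging the factors and the twist $\A_0\boxtimes\overline{\A_0}$. Then $\Omega=\Gamma$ exchanges the two entries of a pair of weights. Corollary \ref{structure} gives $d$ real and $d(d-1)/2$ complex summands.
\end{example}

\appendix
\section{Background on $K$-theory}
We use the following properties of the $K$-theory of separable nuclear graded real $C^*$-algebras (cf. \cite{Kas1}, \cite{Sk}). It has long exact sequences for graded ideals and commutes with inductive limits. It is invariant under homotopy and Morita equivalence, and in particular under the inclusion of a full hereditary graded subalgebra. Taking the crossed product by a discrete group preserves exact sequences, inductive limits and invariant full hereditary inclusions.

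\begin{lemma}\label{convex}
Let a finite group $F$ act affinely on a locally compact convex subset $U$ of a Euclidean space, and let $\A$ be an $F$-twist on $U$. Then $\A=\K(\E)$ for a bundle $\E$ of $\tau$-representations, where $\tau$ is a graded Real extension of $F$. In particular $\A$ is equivariantly Morita equivalent to a constant bundle.
\end{lemma}
\begin{proof}
Since $U$ is contractible, $\A=\K(\E)$ for a graded Hilbert bundle $\E$, and each $h\in F$ is implemented by a homogeneous $\phi$-linear isometry of $\E$ covering $h$. These isometries define a 2-cocycle with values in $C(U,U(1))$. The quotient of this module by the constants is a real vector space, in which $F$ has no higher cohomology. So we can rescale the isometries to make the cocycle constant. If $y$ is a fixed point, then $\K(\E_y,\E)$ is the required bimodule.
\end{proof}

Let $\tau$ be a graded Real extension of a finite group $F$, and let $V$ be an orthogonal representation of $F$. Consider finite-dimensional $\tau$-representations with a covariant graded $*$-representation $\psi$ of $\Cl(V\oplus\R^q)$. Let $M_q^\tau(F,V)$ be their Grothendieck group, modulo those that extend to $\Cl(V\oplus\R^{q+1})$.

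\begin{proposition}\label{ABS}
Sending a module to the family $\psi(v)$, $v\in V\oplus\R^q$, gives an isomorphism $M^\tau_q(F,V)\cong KR_F^{\tau-q}(V)$. The graded group $M_*^\tau(F,V)$ is a finite sum of shifted copies of the coefficients of $KO$ and $K$.
\end{proposition}
\begin{proof}
Equivariant Bott periodicity \cite[\S5]{Kas1} replaces $C_0(V)$ by a Clifford algebra (see also \cite[\S3]{Go}). The crossed product then becomes Morita equivalent to a finite-dimensional semisimple real superalgebra. By \cite{W}, each simple factor is Morita equivalent to a real or complex Clifford algebra. For these, both assertions are the theorem of Atiyah, Bott and Shapiro \cite{ABS}.
\end{proof}

\end{document}
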